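\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Centered skew products and shrinking targets]{Centered skew products, long hitting times and polynomial decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo, Rousseau and Saussol proved that a polynomially mixing system can have a lower hitting time exponent larger than its dimension, no monotone shrinking target property and trivial return time statistics.

We give a short elementary proof of their theorem. The example is the doubling map extended by a symmetric random walk on the two-torus. Hitting times are long because the walk visits only about $\sqrt N$ points in $N$ steps, so no special angle has to be constructed. Correlations of $C^r$ observables decay with exact order $n^{-r/2}$.
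\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A brief account of hitting times and mixing}

Let $S$ be a map of a metric space $(M,d)$ preserving a probability $\nu$. The time at which the orbit of $x$ enters the ball $B_r(y)$, and the corresponding lower exponent, are
\[
\tau_r(x,y)=\inf\{n\ge1: d(S^nx,y)<r\},\qquad
\underline R(x,y)=\liminf_{r\to0}\frac{\log\tau_r(x,y)}{-\log r}.
\]
If Lipschitz observables decorrelate faster than every power of $n$, then for almost every $x$ this exponent equals the local dimension $d_\nu(y)=\lim_{r\to0}\log\nu(B_r(y))/\log r$, whenever the latter exists \cite{G07}. The exponent is also tied to shrinking targets \cite{GK} and to the distribution of return times \cite{G10}.

Mixing alone is not enough. Fayad \cite{F} built a mixing system without the monotone shrinking target property. Galatolo and Peterlongo \cite{GP} obtained $\underline R(x,y)>d_\nu(y)$ in a mixing system, and showed that these examples mix more slowly than any power. Galatolo, Rousseau and Saussol \cite[\S6.1]{GRS} then proved that the same behavior is compatible with polynomial mixing.

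Their example is a skew product $(\omega,t)\mapsto(T\omega,t+\alpha1_I(\omega))$ over an expanding map. The angle $\alpha\in\T^2$ must be well approximable at every scale, to delay the hitting times, and also Diophantine, to give polynomial mixing. It is produced by an induction on two continued fractions with coprimality conditions. The upper bound on correlations uses the spectral theory of perturbed transfer operators and an interpolation between regularities. The remaining properties are deduced from theorems of \cite{GP,GK,G10}.

\subsection{Outline of the results}

We replace $1_I$ by the centered function $1_I-\frac12$. The fiber coordinate then takes only about $\sqrt N$ values up to time $N$. About $r^{-2}$ values are needed to come within $r$ of a given point of $\T^2$, so the hitting time is at least of order $r^{-4}$, in a space of dimension $3$. This holds for \emph{every} angle. The two demands on $\alpha$ no longer compete, and we can take $\alpha=(\sqrt[3]2,\sqrt[3]4)$. Over the doubling map we obtain the following (Theorem~\ref{main}).

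\begin{itemize}
\item Correlations decay with exact order $n^{-r/2}$ for $C^r$ observables, and superpolynomially for $C^\infty$ ones. The exponent for Lipschitz observables is $\frac12$, which lies in the interval $[\frac1{16},\frac8{13}]$ of \cite{GRS}.
\item At every target $y$ one has $\underline R(x,y)\ge4>3=d_\nu(y)$ for almost every $x$.
\item The monotone shrinking target property fails at every target.
\item The limit return time statistics are trivial at every target.
\end{itemize}

This contains every assertion of the theorem of \cite[\S6.1]{GRS}. The proof occupies Sections~\ref{sec:skew}--\ref{sec:main}. It uses only textbook facts: Parseval's identity, the pigeonhole principle, Doob's $L^2$ inequality, the first Borel--Cantelli lemma and the norm of an algebraic integer.

The ingredients have precedents. Skew products driven by a centered walk are known as $T,T^{-1}$ transformations \cite{K,DDKN}. The closest work on them is that of P\`ene and Saussol \cite{PS}, who use the diffusive size of the walk to compute recurrence rates when the fiber map is rapidly mixing. Rapid mixing of Diophantine compact extensions is due to Dolgopyat \cite{D}. Expansion in characters of the fiber is used in \cite{D,GRS}, and it is the standard way to bound the convergence of random walks on tori from above and below \cite{Su,PrS,B}. The implications in Proposition~\ref{conseq} are essentially known \cite{GK,G10,HLV}, and we prove them directly. Our contribution is the observation that centering removes the arithmetical construction, together with the resulting short proof and exact rates.

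The appendix is not needed for the main theorem. It shows that the same argument, with an explicit lacunary angle, also proves the theorem of \cite{GRS} with the original function $1_I$. It then determines the decay exponent over the more general bases considered there.

\section{Background}

\subsection{Decay of correlations}

For observables $F,G$ put
\[
C_n(F,G)=\int F\cdot G\circ S^n\,d\nu-\int F\,d\nu\int G\,d\nu .
\]
For integers $p,q\ge1$, let $\Phi_{p,q}(n)$ be the supremum of $|C_n(F,G)|$ over $\|F\|_{C^p}\le1$ and $\|G\|_{C^q}\le1$. Here $\|F\|_{C^p}$ is the largest sup norm of a partial derivative of order at most $p$. Define $\Phi_{\Lip}(n)$ in the same way, the norm being the maximum of the sup norm and the Lipschitz constant. These are the best possible speeds of decay. We allow complex observables, which changes them by a factor of at most $4$.

\subsection{Shrinking targets and return time statistics}

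The system has the \emph{monotone shrinking target property} if, for each decreasing sequence of concentric balls $B_n$ with $\sum\nu(B_n)=\infty$, almost every $x$ satisfies $S^nx\in B_n$ infinitely often.

It has \emph{trivial limit return time statistics} at $y$ if for every $z>0$
\[
\lim_{r\to0}\frac{\nu\{x\in B_r(y):\tau_r(x,y)\ge z/\nu(B_r(y))\}}{\nu(B_r(y))}=0 .
\]

\section{The skew products and their correlations}\label{sec:skew}

\subsection{Definition}

Let $M=[0,1)\times\T^2$, with the sup distance and the Lebesgue measure $\nu=\mu\times m$. For every $y\in M$ and $r\le\frac12$,
\begin{equation}\label{ball}
4r^3\le\nu(B_r(y))\le8r^3,
\end{equation}
so $d_\nu(y)=3$. Let $T\omega=2\omega\bmod1$ and $I=[\frac12,1)$. Given $\alpha\in\mathbb R^2$, set
\begin{equation}\label{skew}
S(\omega,t)=(T\omega,\ t+\alpha\varphi(\omega)),\qquad\varphi=1_I-b .
\end{equation}
This map preserves $\nu$. Our example is the \emph{centered} case $b=\frac12$, but the value of the real constant $b$ plays no role in this section.

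We have $S^n(\omega,t)=(T^n\omega,t+\alpha s_n(\omega))$, where $s_n(\omega)=\sum_{i=1}^n(\omega_i-b)$ and the binary digits $\omega_i$ of $\omega$ are independent fair bits. Write $\|\cdot\|$ for the distance to the nearest integer, $|k|$ for the sup norm of $k\in\Z^2$, and $e(x)=e^{2\pi ix}$. One step of the walk has Fourier coefficients $\lambda_k=\int e(\varphi\,k\cdot\alpha)\,d\mu$. Since $|\lambda_k|=\cos(\pi\|k\cdot\alpha\|)$,
\begin{equation}\label{cos}
1-5\|k\cdot\alpha\|^2\le|\lambda_k|\le\exp(-\|k\cdot\alpha\|^2).
\end{equation}

In Propositions~\ref{upper} and~\ref{lower}, the statements for $p=q=1$ include $\Phi_{\Lip}$.

\subsection{Upper bound}

\begin{proposition}\label{upper}
Suppose that for some $c,\gamma>0$
\begin{equation}\label{dioph}
\|k\cdot\alpha\|\ge c|k|^{-\gamma}\qquad\text{for all integer vectors }k\ne0 .
\end{equation}
Then $\Phi_{p,q}(n)=O(n^{-\frac{p+q}{2\gamma}})$.
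\end{proposition}

\begin{proof}
Subtracting the mean from $G$ leaves $C_n$ unchanged and at most doubles the norm. So we may assume that $F$ and $G$ have norm at most $1$ and that $\int G\,d\nu=0$.

Let $\hat F(u,k)$ be the Fourier coefficients of $F(u,\cdot)$. Parseval's identity for $\partial_{t_1}^pF$ and $\partial_{t_2}^pF$ (weak derivatives in the Lipschitz case) gives $\sum_k|k|^{2p}|\hat F(u,k)|^2\le1$, and likewise for $G$. By Cauchy--Schwarz, for all $u,v$,
\begin{equation}\label{cs}
\sum_{k}|k|^{p+q}\,|\hat F(u,-k)\,\hat G(v,k)|\le1 .
\end{equation}

Let $j=\lfloor n/2\rfloor$ and $\ell=n-j$, and put $u=2^{-j}\lfloor2^j\omega\rfloor$ and $v=T^n\omega$. The pair $(u,s_j)$, the increment $s_n-s_j$ and the point $v$ depend on three disjoint blocks of digits, so they are independent. Replacing $F(\omega,t)$ by $F(u,t)$ changes $\int F\cdot G\circ S^n\,d\nu$ by at most $2^{-j}$. Integrating first in $t$, and then over the middle block, we find that the new integral is
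\begin{align*}
\iint F(u,t)\,G(v,t+\alpha s_n)\,dm\,d\mu
&=\int\sum_k\hat F(u,-k)\,\hat G(v,k)\,e(s_n\,k\cdot\alpha)\,d\mu\\
&=\int\sum_k\hat F(u,-k)\,\hat G(v,k)\,e(s_j\,k\cdot\alpha)\,\lambda_k^\ell\,d\mu .
\end{align*}
Sums and integrals can be exchanged by \eqref{cs}. The term $k=0$ has integral zero, because $u$ and $v$ are independent and $\int\hat G(v,0)\,d\mu=\int G\,d\nu=0$. Put $\sigma=\frac{p+q}{2\gamma}$. By \eqref{cs}, \eqref{cos} and \eqref{dioph}, the other terms together contribute at most
\[
\sup_{k\ne0}|k|^{-p-q}\exp(-c^2\ell|k|^{-2\gamma})\le\ell^{-\sigma}\sup_{x>0}x^\sigma e^{-c^2x}=O(n^{-\sigma}),
\]
where we substituted $x=\ell|k|^{-2\gamma}$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{lower}
For every $\alpha$ and all $n\ge1$ we have $\Phi_{p,q}(n)\ge c_{p,q}\,n^{-\frac{p+q}4}$, with $c_{p,q}>0$.
\end{proposition}

\begin{proof}
For $k\ne0$, the observables $F=e(-k\cdot t)$ and $G=e(k\cdot t)$ have norms at most $(4\pi|k|)^p$ and $(4\pi|k|)^q$, and $C_n(F,G)=\lambda_k^n$. By \eqref{cos} and the inequality $(1-\frac1{2n})^n\ge\frac12$,
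\begin{equation}\label{test}
\|k\cdot\alpha\|^2\le\frac1{10n}\quad\Longrightarrow\quad\Phi_{p,q}(n)\ge\tfrac12(4\pi|k|)^{-p-q}.
\end{equation}
Let $K=\lceil(10n)^{1/4}\rceil$. Two of the points $h\cdot\alpha$, $h\in\{0,\dots,K\}^2$, are within $K^{-2}$ of each other modulo $1$. The difference of their indices is a vector $k$ with $0<|k|\le K$ and $\|k\cdot\alpha\|\le K^{-2}$. Apply \eqref{test} to it.
\end{proof}

\section{Hitting times, shrinking targets and return times}

\subsection{Hitting times in the centered case}

\begin{lemma}\label{range}
Let $b=\frac12$. For every $\alpha$, every $y\in M$ and all $r>0$, $N\ge1$,
\[
\nu\{x:\tau_r(x,y)\le N\}\le20\,r^2\sqrt N .
\]
\end{lemma}

\begin{proof}
We may take $N$ to be an integer. Write $y=(\omega',t')$ and fix $\omega$. If $\tau_r((\omega,t),y)\le N$, then $t$ lies in a square of side $2r$ centered at one of the points $t'-\alpha s_n(\omega)$, $1\le n\le N$. The sequence $2s_n$ is a simple symmetric random walk on $\Z$, so there are at most $2W+1$ such points, where $W=\max_{n\le N}|2s_n|$. Doob's inequality gives
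\[
\int W^2\,d\mu\le4\int(2s_N)^2\,d\mu=4N .
\]
The measure in question is therefore at most $4r^2\int(2W+1)\,d\mu\le4r^2(4\sqrt N+1)$.
\end{proof}

\subsection{Consequences of long hitting times}

\begin{proposition}\label{conseq}
Let $S$ be as in \eqref{skew} and let $y\in M$. Suppose that for some $a>3$ and $\delta>0$
\begin{equation}\label{long}
\nu\{x:\tau_r(x,y)\le r^{-a}\}=O(r^\delta)\qquad\text{as }r\to0 .
\end{equation}
Then:
\begin{enumerate}
\item $\underline R(x,y)\ge a$ for almost every $x$;
\item for $r_n=n^{-1/3}$ we have $\sum\nu(B_{r_n}(y))=\infty$, but almost every $x$ satisfies $S^nx\in B_{r_n}(y)$ for only finitely many $n$;
\item the limit return time statistics at $y$ are trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the Borel--Cantelli lemma, almost every $x$ satisfies $\tau_{2^{-j}}(x,y)>2^{ja}$ for all large $j$. Since $\tau_r$ is monotone in $r$, it follows that $\tau_r(x,y)>(2r)^{-a}$ for all small $r$.

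(2) The series diverges by \eqref{ball}. If $S^nx\in B_{r_n}(y)$, then $\tau_{r_n}(x,y)\le n=r_n^{-3}$. If this happens infinitely often, then $\underline R(x,y)\le3$, and by (1) such points form a null set.

(3) Fix $z>0$. Put $B=B_r(y)$, $N=\lceil z/\nu(B)\rceil$ and
\[
E=\{x\in B:\tau_r(x,y)\ge z/\nu(B)\}=\{x\in B:\tau_r(x,y)\ge N\}.
\]
Two visits of an orbit to $E$ are at least $N$ steps apart, so the sets $S^{-1}E,\dots,S^{-N}E$ are disjoint. All of them lie in $\{x:\tau_r(x,y)\le N\}$. Hence
\[
z\,\frac{\nu(E)}{\nu(B)}\le N\nu(E)\le\nu\{x:\tau_r(x,y)\le N\}.
\]
By \eqref{ball}, $N\le r^{-a}$ for small $r$, so the right side tends to $0$ by \eqref{long}.
\end{proof}

\section{A polynomially mixing system with $\protect\underline R(x,y)>d_\nu(y)$}\label{sec:main}

\begin{theorem}\label{main}
Let $S$ be the skew product \eqref{skew} with $b=\frac12$ and $\alpha=(\sqrt[3]2,\sqrt[3]4)$. Then $\Phi_{p,q}(n)\asymp n^{-\frac{p+q}4}$ for all integers $p,q\ge1$. In particular the decay of correlations is polynomial for $C^r$ observables and superpolynomial for $C^\infty$ observables. Moreover:
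\begin{itemize}
\item $\displaystyle\lim_{n\to\infty}\frac{-\log\Phi_{\Lip}(n)}{\log n}=\frac12\in\Big[\frac1{16},\frac8{13}\Big]$;
\item for every $y$ and almost every $x$, $\underline R(x,y)\ge4>3=d_\nu(y)$;
\item the monotone shrinking target property fails;
\item the limit return time statistics are trivial at every $y$.
\end{itemize}
\end{theorem}

\begin{proof}
We check \eqref{dioph} with $\gamma=2$ by Liouville's classical argument. Let $\theta=\sqrt[3]2$ and $k=(k_1,k_2)\ne0$. Choose $h\in\Z$ so that $\xi=h+k_1\theta+k_2\theta^2$ satisfies $|\xi|=\|k\cdot\alpha\|$. As $\theta$ has degree $3$, $\xi$ is a nonzero algebraic integer. Since $\theta+\theta^2<3$, we have $|h|\le4|k|$, and the two other conjugates of $\xi$ have modulus at most $7|k|$. The product of the three conjugates is a nonzero integer, so
\[
\|k\cdot\alpha\|\ge(7|k|)^{-2}.
\]
Propositions~\ref{upper} and~\ref{lower} now give all the assertions on correlations.

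By Lemma~\ref{range}, condition \eqref{long} holds at every $y$ for every $a\in(3,4)$, with $\delta=2-a/2$. Proposition~\ref{conseq}, applied along a sequence $a\to4$, gives the last three items.
\end{proof}

\section{Appendix}

\subsection{An example without centering}

The systems of \cite{GRS} have $\varphi=1_I$, that is, $b=0$. Here the delay must come from the angle. We keep the idea of \cite{F,GP,GRS} that the two coordinates should be nearly rational at alternating scales, and realize it by explicit series. For $j\ge0$ let $Q_j=2^{4^j}$, so that $Q_{j+1}=Q_j^4$, and put
\[
\beta=(\beta_0,\beta_1)=\Big(\sum_{j\text{ even}}\frac1{Q_j},\ \sum_{j\text{ odd}}\frac1{Q_j}\Big).
\]
In this subsection the coordinates of vectors are indexed modulo $2$. Directly from the series,
\begin{equation}\label{good}
\|Q_j\beta_j\|\le2Q_j/Q_{j+2}=2Q_j^{-15}.
\end{equation}

\begin{proposition}
For $b=0$ and $\alpha=\beta$, the decay of correlations is polynomial for $C^r$ observables and superpolynomial for $C^\infty$ observables, and
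\[
\frac1{16}\le\liminf_{n\to\infty}\frac{-\log\Phi_{\Lip}(n)}{\log n}\le\frac1{15}.
\]
The three conclusions of Proposition~\ref{conseq} hold at every $y$, with $a=\frac{10}3$.
\end{proposition}

\begin{proof}
Let $k\ne0$, and let $j$ be the least index with $|k|<Q_j$. Then $Q_{j+1}\le16|k|^{16}$. The partial sums $\sigma_i=\sum_{h\le i}k_h/Q_h$ of $k\cdot\beta$ lie in $Q_i^{-1}\Z$. If $k_{j+1}\ne0$, then $\sigma_{j+1}-\sigma_j\notin\Z$. If $k_{j+1}=0$, then $\sigma_j$ is an odd multiple of $k_j/Q_j$ with $0<|k_j|<Q_j$, so $\sigma_j\notin\Z$. In both cases $\sigma_i\notin\Z$ for some $i\in\{j,j+1\}$, whence
\[
\|k\cdot\beta\|\ge\frac1{Q_i}-\frac{2|k|}{Q_i^4}\ge\frac1{2Q_i}\ge\frac1{32|k|^{16}}.
\]
Propositions~\ref{upper} and~\ref{lower} give the assertions on correlations, apart from the bound $\frac1{15}$. For that bound, apply \eqref{test} with $k_j=Q_j$, $k_{j+1}=0$ and $n=\lfloor Q_j^{30}/40\rfloor$, as \eqref{good} permits, and let $j\to\infty$.

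It remains to check \eqref{long} at $y=(\omega',t')$. For small $r$, choose $j$ with $Q_j\le r^{-14/15}<Q_j^4$. Each $s_n$ is an integer in $[0,n]$. So if $\tau_r((\omega,t),y)\le r^{-10/3}$, then \eqref{good} gives
\[
\|Q_j(t_j-t_j')\|\le Q_jr+2r^{-10/3}Q_j^{-15}\le r^{1/15}+2r^{1/6}.
\]
As $Q_j(t_j-t'_j)$ is uniformly distributed modulo $1$, this event has measure $O(r^{1/15})$.
\end{proof}

\subsection{The decay exponent over other bases}

Consider now $S(\omega,t)=(T\omega,t+\alpha1_I(\omega))$ on $\Omega\times\T^d$, where $T$ preserves a probability $\mu$ on a compact Riemannian manifold $\Omega$. Let $s_n=\sum_{i<n}1_I\circ T^i$. In place of independence, assume that $T$ mixes Lipschitz observables exponentially fast, that $\operatorname{Var}(s_n)=O(n)$, and that for some $C,c>0$ and all real $x$
\begin{equation}\label{twist}
\Big|\int f\,e(xs_n)\,g\circ T^n\,d\mu\Big|\le Ce^{-cn\|x\|^2}\|f\|_{\Lip}\|g\|_\infty .
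\end{equation}
These three properties are classical \cite{GH,HH} in the setting of \cite[\S3.1]{GRS}. There $T$ is a mixing expanding Markov map, $\mu$ is the Gibbs state of a H\"older potential, $I$ is a finite union of cylinders, and $e(x1_I)$ is not cohomologous to a constant for $x\notin\Z$.

Let $\gamma_l$ be the infimum of the exponents $\gamma$ for which \eqref{dioph} holds with some $c>0$, and suppose it is finite.

\begin{proposition}\label{general}
Under these assumptions,
\[
\liminf_{n\to\infty}\frac{-\log\Phi_{p,q}(n)}{\log n}=\frac{p+q}{2\gamma_l}.
\]
The case $p=q=1$ also holds for $\Phi_{\Lip}$.
\end{proposition}

\begin{proof}
Normalize $F$ and $G$ as in Proposition~\ref{upper}. Then
\[
C_n(F,G)=\sum_k\int\hat F(\omega,-k)\,e(s_n\,k\cdot\alpha)\,\hat G(T^n\omega,k)\,d\mu .
\]
Take $\gamma>\gamma'>\gamma_l$ and $K=n^{1/(2\gamma)}$. The term $k=0$ is exponentially small. By \eqref{twist}, the terms with $0<|k|\le K$ contribute $O(K^d\exp(-c'n^{1-\gamma'/\gamma}))$ for some $c'>0$. The others contribute $O(K^{-p-q})$ by \eqref{cs}, which holds on $\T^d$ up to a constant. Thus $\Phi_{p,q}(n)=O(n^{-\frac{p+q}{2\gamma}})$.

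Now take $0<\gamma<\gamma_l$. Infinitely many $k$ satisfy $\|k\cdot\alpha\|\le|k|^{-\gamma}$. For these, the correlation of $e(-k\cdot t)$ and $e(k\cdot t)$ has modulus
\[
\Big|\int e(s_n\,k\cdot\alpha)\,d\mu\Big|\ge1-2\pi^2\|k\cdot\alpha\|^2\operatorname{Var}(s_n)\ge\tfrac12
\]
when $n=\lfloor\varepsilon|k|^{2\gamma}\rfloor$ and $\varepsilon>0$ is a small constant. The first inequality follows by reducing $k\cdot\alpha$ modulo $1$, centering $s_n$ and using $\cos x\ge1-x^2/2$. The two observables have norms $O(|k|^p)$ and $O(|k|^q)$, so the lower limit is at most $\frac{p+q}{2\gamma}$. Let $\gamma\to\gamma_l$ in both bounds.
\end{proof}

The Lipschitz exponent obtained in \cite[\S3.2]{GRS} is $1/(2\gamma_l)$, which equals $\frac1{32}$ for the angle of type $16$ used there. Proposition~\ref{general} confirms the value $\frac1{16}$ stated for that example, and shows that it is exact.

\end{document}
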